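\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\J}{\mathbb J}
\newcommand{\cA}{\mathcal A}
\newcommand{\cD}{\mathcal D}
\newcommand{\cI}{\mathcal I}
\newcommand{\cM}{\mathcal M}
\newcommand{\cP}{\mathcal P}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\cR}{\mathcal R}
\newcommand{\cT}{\mathcal T}
\newcommand{\cZ}{\mathcal Z}
\newcommand{\BMO}{\mathrm{BMO}}
\DeclareMathOperator{\diam}{diam}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\title{\bf Dyadic sets and the Calder\'on--Zygmund property\\ on amenable groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
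\maketitle

\noindent{\bf Abstract}\quad
Let $G$ be a noncompact connected Lie group with a left-invariant sub-Riemannian distance, or an infinite finitely generated group with a word distance, and let $\rho$ be a right Haar measure. Liu, Vallarino and Yang found a dyadic grid of Calder\'on--Zygmund sets when $G$ is an $ax+b$--group. We determine all the groups $G$ which carry such a grid. They are the groups with controlled F\o lner pairs, and also exactly those with the Calder\'on--Zygmund property of Hebisch and Steger. Among connected Lie groups they are the amenable ones. The grid can always be chosen so that each set of generation $j$ has measure exactly $2^j$ and has a small boundary in the sense of Christ. On all these groups we obtain a Fefferman--Stein inequality, intrinsic spaces $H^1$ and $\BMO$, and their complex interpolation.

\section{Introduction}

Let $(G,d,\rho)$ be a triple of one of the following two kinds. In the \emph{Lie case}, $G$ is a noncompact connected Lie group, $d$ is the distance of a left-invariant Riemannian or sub-Riemannian structure, and $\rho$ is a right Haar measure. In the \emph{discrete case}, $G$ is an infinite finitely generated group, $d$ is a left-invariant word distance, and $\rho$ is the counting measure. We write $e$ for the identity, $B(x,r)$ for open balls and $L^p$ for $L^p(\rho)$. For a subset $E$ of any metric space and $r>0$, put
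$$E^{+r}=\{x: d(x,E)<r\},\qquad E^{-r}=\{x: B(x,r)\subset E\},\qquad \partial_rE=E^{+r}\setminus E^{-r}.$$
Thus $x\in\partial_rE$ if and only if $B(x,r)$ meets both $E$ and its complement.

Typically $(G,d,\rho)$ has exponential growth, and then the dyadic cubes of Christ \cite{Ch} are not available. Hebisch and Steger \cite{HS} discovered that singular integrals can still be treated, provided that balls are replaced by sets $R$ for which $\rho(R^{+r})$ is comparable to $\rho(R)$ for some $r$ comparable to $\diam R$. On the $ax+b$--groups they used certain rectangles. Vallarino \cite{Va2} attached spaces $H^1$ and $\BMO$ to these rectangles. Liu, Vallarino and Yang \cite[Theorem 3.1]{LVY} then arranged some of the rectangles into a dyadic grid, and deduced a Fefferman--Stein inequality and the complex interpolation of those spaces.

Later work went in two directions. The first keeps explicit product sets, and reaches Damek--Ricci spaces \cite{Va1,BeL} and extensions $N\rtimes\R$ of stratified groups by dilations \cite{MOV}. On the latter groups, De Mari, Levi, Monti and Vallarino \cite{DLMV} extended the grid of \cite{LVY}, also to a class of flow measures. All these constructions concern rank one extensions by dilations. In the second direction, Hebisch \cite[Theorem 1.2]{He} proved that every connected amenable Lie group has the Calder\'on--Zygmund property (Definition \ref{dCZP} below). His proof rests on Lie structure theory and on a Vitali type selection among overlapping sets, rather than on nested partitions.

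In this paper we find the exact range of validity of the dyadic theory. The relevant condition is the following form of the existence of controlled F\o lner pairs, a notion due to Tessera \cite{Te}.

\begin{itemize}
\item[(F)] \emph{There is $K\ge1$ such that for every $r>0$ some Borel set $F\subset B(e,Kr)$ satisfies $0<\rho(F^{+r})\le K\rho(F)$.}
\end{itemize}

\noindent Our main result, Theorem \ref{main}, turns these sets, one at each scale, into a complete dyadic grid of Calder\'on--Zygmund sets. Theorem \ref{char} shows that (F), the existence of a grid, and the Calder\'on--Zygmund property are equivalent. This goes beyond the works above in three respects.

First, a grid exists on every amenable group in the Lie case, and on no other. This covers the Iwasawa groups $NA$ of arbitrary rank, products of $ax+b$--groups, and $\mathrm{Sol}$. Secondly, no Lie structure is needed. Polycyclic groups, solvable Baumslag--Solitar groups and lamplighter groups over $\Z$ have a grid, and hence the Calder\'on--Zygmund property. By contrast, on several of these groups the maximal operator over balls is unbounded on $L^p$ for every finite $p$ \cite{Fu}. Thirdly, the grid is as regular as that of the half-line. It is binary, all sets of generation $j$ have measure $2^j$, they have small boundaries, and every bounded set lies in one dyadic set. In \cite{LVY}, sets of one generation need not have comparable measures; see Remark 3.1 there.

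The main tool is Lemma \ref{tiling}, which tiles a unimodular group, at any given scale, by F\o lner sets of equal measure and linearly bounded diameter. Equality of the measures allows us to link consecutive scales by the marriage theorem. A nonunimodular group is handled by tiling the kernel of its modular function. Exact F\o lner tilings of countable amenable groups, without linear control of the diameters, were constructed in \cite{DHZ,CJK}, also with the help of matchings. Quantitative tilings of particular groups appear in \cite{DKLT}.

In Sections 4 and 5 we extend the applications in \cite{LVY} to all groups satisfying (F). We prove a Fefferman--Stein inequality (Theorem \ref{FS}). We show that the spaces $H^1$ and $\BMO$ defined by \emph{all} Calder\'on--Zygmund sets do not depend on the constant in their definition, once it is large (Theorem \ref{indep}), and we identify their complex interpolation spaces (Theorem \ref{interp}).

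Two limitations should be stated. Our dyadic sets are not explicit. On the $ax+b$--groups they have the metric properties of the rectangles of \cite{HS} but need not be rectangles, and our $H^1$ contains that of \cite{Va2} but is not claimed to equal it. Also, we treat only Haar measure, and not the other flow measures of \cite{DLMV}.

We close with some notation. Put $\J=\Z$ in the Lie case and $\J=\{0,1,2,\dots\}$ in the discrete case. A \emph{power of two} is a number $2^j$ with $j\in\Z$. A family of sets is \emph{locally finite} if each bounded set meets only finitely many of its members. The average of $f$ over $R$ is $f_R$. We write $A\lesssim B$ if $A\le CB$, where $C$ is independent of the functions, sets and scales involved.

\section{Preliminaries}

We take as a definition the two metric properties of the Hebisch--Steger rectangles which are recorded in \cite[Lemma 2.1]{LVY}.

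\begin{definition}
Let $\kappa\ge1$. A Borel set $R\subset G$ is a \emph{Calder\'on--Zygmund set with constant $\kappa$} if there are $x_R\in G$ and $r_R>0$ such that
$$B(x_R,r_R)\subset R\subset B(x_R,\kappa r_R),\qquad \rho(R^{+r_R})\le\kappa\rho(R).$$
The family of these sets is denoted by $\cR_\kappa$.
\end{definition}

A left translation is an isometry and multiplies $\rho$ by a constant. Hence it preserves $\cR_\kappa$.

\begin{definition}[\cite{HS}]\label{dCZP}
The triple $(G,d,\rho)$ has the \emph{Calder\'on--Zygmund property} if there is $C\ge1$ such that, for all $f\in L^1$ and $\alpha>0$, one can write $f=g+\sum_ib_i$ as follows. Each $b_i$ has integral zero and vanishes outside a set $E_i\subset B(x_i,Cr_i)$, and
$$\|g\|_{L^\infty}\le C\alpha,\qquad \sum_i\|b_i\|_{L^1}\le C\|f\|_{L^1},\qquad \sum_i\rho(E_i^{+r_i})\le C\|f\|_{L^1}/\alpha.$$
\end{definition}

Examples of groups satisfying (F) come from the following known result.

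\begin{proposition}[\cite{Te,EM}]\label{examples}
Condition {\rm(F)} holds for connected amenable Lie groups, polycyclic groups, the groups $BS(1,m)$, and the groups $A\wr\Z$ with $A$ finite. It also holds for all finitely generated amenable groups of finite Assouad--Nagata dimension.
\end{proposition}

Let us match this with the sources. Let $U$ be a compact symmetric generating set and $\mu$ a left Haar measure. For the groups in the first sentence, Tessera \cite[Definition 4.8 and the proof of Theorem 9]{Te} constructs compact sets $H_n\subset U^{Cn}$ with $0<\mu(U^nH_n)\le C\mu(H_n)$. Since $d$ is quasi-isometric to the word distance of $U$, the sets $H_n^{-1}$ give (F) for large $r$. For bounded $r$ one takes $F=B(e,r)$, using local doubling \cite{NSW} in the Lie case. The second sentence is due to Erschler and Mitrofanov \cite[Theorem 3.1]{EM}.

We need three combinatorial facts. The first is the rounding lemma of Lenstra, Shmoys and Tardos \cite{LST}, the second rests on an argument of Sekanina \cite{Se}, and the third is a case of the marriage theorem.

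\begin{lemma}\label{comb}
\begin{itemize}
\item[(i)] Let $(m_{li})$ be a finite nonnegative matrix with row sums $w_l>0$. There is a map $l\mapsto i(l)$ with $m_{l,i(l)}>0$ such that $\sum_{l:\,i(l)=i}w_l\le\sum_lm_{li}+\max_lw_l$ for every $i$.
\item[(ii)] The vertices of an infinite connected graph with finite degrees can be partitioned into one-sided infinite sequences in which consecutive terms are at distance at most $3$.
\item[(iii)] Let $\cT$ and $\cT'$ be locally finite Borel partitions of a metric measure space into bounded sets of measure $V$ and $qV$ respectively, where $0<V<\infty$ and $q$ is a positive integer. There is an exactly $q$-to-one map $\pi$ of $\cT$ onto $\cT'$ with $T\cap\pi(T)\ne\emptyset$ for all $T\in\cT$.
\end{itemize}
\end{lemma}

\begin{proof}
(i) Join row $l$ to column $i$ if $m_{li}>0$. If this graph has a cycle, alternately add and subtract the same amount along it until an entry vanishes. Row and column sums are preserved, so we may assume that the graph is a forest. Root each component at a column. A row without children has a single nonzero entry, equal to $w_l$, and we send it to its parent. We send every other row to one of its children. Each column receives at most one row of the second kind, which gives the estimate.

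(ii) A finite rooted tree can be listed with steps of length at most $3$, starting at the root and ending at the root or one of its children. Indeed, by induction, list the root and then the reversed lists of the subtrees at its children. Now take a rooted spanning tree of the graph, and call a vertex heavy if it has infinitely many descendants. Select one heavy child of each heavy vertex. This splits the heavy vertices into disjoint rays. Attaching each remaining vertex to its nearest heavy ancestor gives a finite tree rooted at each heavy vertex. Concatenate the lists of these trees along each ray.

(iii) Replace each member of $\cT'$ by $q$ copies, and join $T\in\cT$ to the copies of the sets which it meets. All degrees are finite. A finite union of members of either partition is covered by the members of the other partition which meet it. Comparing measures gives Hall's condition on both sides, so there is a perfect matching.
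\end{proof}

The next lemma is the basis of the construction. Its first step is a maximal packing in the manner of Ornstein and Weiss \cite{OW}. Its second step is a greedy removal of the kind used for sparse partitions of graphs \cite{AP}.

\begin{lemma}\label{tiling}
Let $N$ be a unimodular noncompact connected Lie group, with a left-invariant distance $d$ which induces its topology and has relatively compact balls, and let $r>0$. Alternatively, let $(N,d)$ be as in the discrete case and let $r\ge1$. Suppose that $N$, with Haar measure $|\cdot|$, satisfies {\rm(F)} with constant $K$. Then there are a power of two $V$ and a locally finite Borel partition $\cT$ of $N$ such that
$$|T|=V,\qquad \diam T\le K'r,\qquad |T^{+r}|\le K'|T^{-r}|\qquad\forall\,T\in\cT,$$
and some member of $\cT$ contains $B(e,r)$. The constant $K'$ depends only on $K$.
\end{lemma}

\begin{proof}
After replacing $K$ by $3K$, we have a set $F\subset B(e,Kr)$ with $0<|F^{+3r}|\le K|F|$. By unimodularity and Fubini's theorem, all Borel sets $W$ and $A$ satisfy
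\begin{equation}\label{avg}
\int_N|W\cap gA|\,dg=|W|\,|A|.
\end{equation}

{\bf Step 1.} Call a Borel set a \emph{core} if it lies in a left translate of $F$ and has measure at least $|F|/2$. Let $\{A_i\}$ be a maximal family of cores at mutual distances at least $2r$. Since $\diam A_i\le2Kr$ and balls have finite measure, this family is locally finite. Put $U=\bigcup_iA_i^{+2r}$. Then
\begin{equation}\label{dense}
|gF\cap U|>|F|/2\qquad\forall\,g\in N,
\end{equation}
for otherwise $gF\setminus U$ could be added to the family. Split $U$ into disjoint Borel sets $U_i\subset A_i^{+2r}$, and note that $|U_i|\le|A_i^{+2r}|\le K|F|$.

{\bf Step 2.} Fix a locally finite Borel partition $\cZ$ of $N$ into nonempty sets of diameter less than $r$. Let $Y$ be a nonempty finite union of members of $\cZ$. We claim that $Y$ has a finite partition into unions $L_l$ of members of $\cZ$, for which there are points $g_l$ and \emph{pairwise disjoint} Borel sets $E_l$ with
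\begin{equation}\label{pieces}
L_l\subset g_lF^{+2r},\qquad E_l\subset g_lF,\qquad 0<|L_l^{+r}|\le K|E_l|.
\end{equation}
By \eqref{avg} with $W=Y^{+r}$, there is $g_1$ such that $E_1=Y^{+r}\cap g_1F$ has positive measure and $|Y^{+r}\cap g_1F^{+3r}|\le K|E_1|$. Let $L_1$ be the union of the members of $\cZ$ which lie in $Y$ and meet $g_1F^{+r}$. It is nonempty because $E_1$ is. It satisfies \eqref{pieces}, since $L_1^{+r}\subset Y^{+r}\cap g_1F^{+3r}$. Moreover, $(Y\setminus L_1)^{+r}$ does not meet $g_1F$. Hence, on repeating the argument with $Y\setminus L_1$, we obtain sets $E_l$ disjoint from $E_1$. The process stops after finitely many steps, and the claim follows.

{\bf Step 3.} We distribute the pieces $L_l$ among the cores. Put
$$m_{li}=\int_{E_l}\frac{|xF\cap U_i|}{|xF\cap U|}\,dx.$$
Only finitely many entries are nonzero, and the row sums are $|E_l|\le|F|$. By \eqref{dense}, the disjointness of the $E_l$ and \eqref{avg}, the $i$-th column sum is at most $2|U_i|\le2K|F|$. If $m_{li}>0$, then $xF$ meets $A_i^{+2r}$ for some $x\in g_lF$, and so $L_l\subset A_i^{+(3K+4)r}$. Apply Lemma \ref{comb}(i) and put $Y_i=\bigcup_{i(l)=i}L_l$. These sets, some possibly empty, partition $Y$. By \eqref{pieces},
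\begin{equation}\label{Yi}
Y_i\subset A_i^{+(3K+4)r},\qquad |Y_i^{+r}|\le K(2K+1)|F|.
\end{equation}

Now let $Y$ increase to $N$ along a sequence. The inclusion in \eqref{Yi} allows only finitely many indices $i$ for each member of $\cZ$, and only finitely many members of $\cZ$ for each $i$. A diagonal argument therefore gives a partition $\{Y_i\}$ of all of $N$ which satisfies \eqref{Yi}. The sets $A_i^{+r}$ are pairwise disjoint, so the sets
$$S_i=A_i^{+r}\cup\Big(Y_i\setminus\bigcup_{i'}A_{i'}^{+r}\Big)$$
also form a locally finite partition of $N$. We have $A_i\subset S_i^{-r}$ and $S_i^{+r}\subset A_i^{+2r}\cup Y_i^{+r}$. With $K_1=2K(K+1)$, it follows that
\begin{equation}\label{Si}
|F|/2\le|S_i^{-r}|\le|S_i^{+r}|\le K_1|F|,\qquad\diam S_i\le8(K+1)r.
\end{equation}

{\bf Step 4.} It remains to equalize the measures. Join $S_i$ and $S_{i'}$ if $d(S_i,S_{i'})\le r$. This graph is infinite and has finite degrees. It is connected, either because $N$ is connected or because $r\ge1$ and $d$ is a word distance. Arrange its vertices in sequences by Lemma \ref{comb}(ii), and let $V$ be the power of two in $[2K_1|F|,4K_1|F|)$.

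For each sequence, represent its sets by consecutive intervals of $[0,\infty)$ of lengths $|S_i|$. Cut $[0,\infty)$ at the multiples of $V$, and cut the sets $S_i$ into Borel parts of the corresponding measures. This is possible because either Haar measure has no atoms, or all the numbers involved are integers. Each interval $[nV,(n+1)V)$ then defines a set $T$ of measure $V$.

By \eqref{Si}, $T$ contains one whole set $S_i$ and is covered by at most $8K_1+2$ consecutive ones. Thus $|T^{-r}|\ge|F|/2$ and $|T^{+r}|\le(8K_1+2)K_1|F|$. Consecutive sets are at distance at most $3r+16(K+1)r$, so $(\diam T)/r$ is bounded in terms of $K$. Finally, translate the partition on the left so that $e$ lies in one of the sets $T^{-r}$.
\end{proof}

The function spaces of Section 5 are defined as follows.

\begin{definition}
Let $\cA$ be a family of bounded Borel sets of positive measure. An \emph{$\cA$-atom} is a function $a$ which vanishes outside some $R\in\cA$ and satisfies $\int a\,d\rho=0$ and $\|a\|_{L^\infty}\le1/\rho(R)$. The space $H^1_\cA$ consists of the sums $\sum_i\lambda_ia_i$ of $\cA$-atoms with $\sum_i|\lambda_i|<\infty$, normed by the infimum of $\sum_i|\lambda_i|$. The space $\BMO_\cA$ consists of the locally integrable functions, modulo constants, for which $\|f\|_{\BMO_\cA}=\sup_{R\in\cA}|f-f_R|_R$ is finite.
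\end{definition}

\section{A dyadic grid on $(G,d,\rho)$}

We now state and prove the main result.

\begin{theorem}\label{main}
Suppose that $(G,d,\rho)$ satisfies {\rm(F)}. There are constants $\kappa_0\ge1$ and $\eta>0$, depending only on $K$, and Borel partitions $\cD_j$, $j\in\J$, of $G$ such that, with $\cD=\bigcup_j\cD_j$:
\begin{itemize}
\item[(i)] $\rho(R)=2^j$ for every $R\in\cD_j$;
\item[(ii)] for $j\in\J$, every member of $\cD_{j+1}$ is the union of two members of $\cD_j$;
\item[(iii)] every $R\in\cD$ is a Calder\'on--Zygmund set with constant $\kappa_0$;
\item[(iv)] $\rho(\partial_{\varepsilon r_R}R)\le\kappa_0\,\varepsilon^\eta\rho(R)$ for all $R\in\cD$ and $\varepsilon\in(0,1]$;
\item[(v)] every bounded set lies in a member of $\cD$. In the Lie case, for each $x\in G$, the diameter of the member of $\cD_j$ containing $x$ tends to $0$ as $j\to-\infty$.
\end{itemize}
\end{theorem}

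\begin{proof}
Let $K'$ be the constant which Lemma \ref{tiling} associates with $2K$. Put $\Lambda=6K'+4$, fix a power of two $M\ge16\Lambda$, and let $s_k=M^k$. In Steps 1 and 2 we construct, for $k\in\J$, locally finite Borel partitions $\cP_k$ of $G$ and maps $\pi:\cP_k\to\cP_{k+1}$ with the following properties, where $P\in\cP_k$:
\begin{itemize}
\item[(a)] $\rho(P)$ is a power of two, $\diam P\le\Lambda s_k$ and $\rho(P^{+s_k})\le\Lambda\rho(P^{-s_k})$;
\item[(b)] some member of $\cP_k$ contains $B(e,s_k)$;
\item[(c)] $P\cap\pi(P)\neq\emptyset$, and for each $P'\in\cP_{k+1}$ the sets in $\pi^{-1}(P')$ have total measure $\rho(P')$;
\item[(d)] the sets in $\pi^{-1}(\pi(P))$ of measure $\rho(P)$ have total measure at least $\rho(\pi(P))/M$.
\end{itemize}
These partitions are not yet nested. Property (d) will be used only in Section 5.

{\bf Step 1.} Suppose that $G$ is unimodular. Let $\cP_k$ be given by Lemma \ref{tiling} with $r=s_k$, except that in the discrete case $\cP_0$ is the partition into points. Then (a) and (b) hold, and all members of $\cP_k$ have the same measure $V_k$. The member of $\cP_k$ containing $e$ lies in $B(e,s_{k+1})$, so $V_k\le V_{k+1}$. Hence $V_{k+1}/V_k$ is an integer, and Lemma \ref{comb}(iii) gives $\pi$ satisfying (c) and (d).

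{\bf Step 2.} Suppose that $G$ is not unimodular, so that we are in the Lie case. As in \cite{HS,DLMV}, we use cylinders along a one-parameter subgroup. Let $h$ be the logarithm of the modular function. Horizontal vectors generate the Lie algebra, so the maximum of $dh$ on horizontal unit vectors at $e$ is positive. Let it be attained at $X$, rescale $h$ so that $dh(X)=1$, and put $a_t=\exp(tX)$. Then
$$h(a_t)=t,\qquad d(e,a_t)\le|t|,\qquad|h(x)-h(y)|\le d(x,y).$$

Let $N=\ker h$. The map $(n,t)\mapsto na_t$ identifies $N\times\R$ with $G$, so $N$ is connected. In these coordinates $d\rho=dn\,dt$, where $dn$ is a right Haar measure on $N$. Left translations by elements of $N$ preserve $\rho$, so $N$ is unimodular. It is noncompact, since otherwise conjugation by $a_t$ would preserve $dn$ and $G$ would be unimodular.

For $t\in\R$, put $d_t(n,n')=d(na_t,n'a_t)$. This is a left-invariant distance on $N$ which induces its topology and has relatively compact balls. Moreover,
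\begin{equation}\label{dt}
|u-u'|\le d(na_u,n'a_{u'}),\qquad\big|d(na_u,n'a_{u'})-d_t(n,n')\big|\le|u-t|+|u'-t|.
\end{equation}

Each $(N,d_t)$ satisfies (F) with constant $2K$. To see this, take $F$ as in (F), and write $E_t=\{n:na_t\in E\}$ for $E\subset G$. By Fubini's theorem there is $t$ with $|F_t|>0$ and $|(F^{+r})_t|\le K|F_t|$. The set $(F^{+r})_t$ contains the $r$-neighbourhood of $F_t$ for $d_t$, and a left translate of $F_t$ lies in the $d_t$-ball of radius $2Kr$ about $e$. This gives the required set for one value of $t$. Conjugations by the elements $a_u$ are isometries between the spaces $(N,d_t)$ and multiply $dn$ by constants, so we obtain it for every $t$.

Let $c_k=2s_kM/(M-1)$, and let $\cI_k$ be the partition of $\R$ into half-open intervals with endpoints in $c_k+4s_k\Z$. Since $c_{k+1}-c_k=2Ms_k\in4s_k\Z$, each member of $\cI_{k+1}$ is a union of $M$ members of $\cI_k$. Since $2s_k<c_k<3s_k$, one member of $\cI_k$ contains $[-s_k,s_k]$.

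For $I\in\cI_k$ with midpoint $t_I$, apply Lemma \ref{tiling} to $(N,d_{t_I})$ with $r=6s_k$. This gives a partition $\cT_I$ into sets of measure $V_I$. Define
$$\cP_k=\{T\times I:\ I\in\cI_k,\ T\in\cT_I\}.$$
For $P=T\times I$, the inequalities \eqref{dt} give $\diam P\le(6K'+4)s_k$ and
$$T^{-6s_k}\times I^{-s_k}\subset P^{-s_k},\qquad P^{+s_k}\subset T^{+6s_k}\times I^{+s_k},$$
where $T^{\pm6s_k}$ refers to $d_{t_I}$. The intervals $I^{-s_k}$, $I$ and $I^{+s_k}$ have lengths $2s_k$, $4s_k$ and $6s_k$. So (a) and (b) hold.

Let $I\subset J\in\cI_{k+1}$. By \eqref{dt}, the members of $\cT_I$ have $d_{t_J}$-diameter at most $6K's_k+4s_{k+1}<6s_{k+1}$. Hence the one containing $e$ lies in a member of $\cT_J$, and $V_J/V_I$ is an integer. Let $\pi_I:\cT_I\to\cT_J$ be given by Lemma \ref{comb}(iii), and put $\pi(T\times I)=\pi_I(T)\times J$. For $P'=T'\times J$, each of the $M$ intervals $I\subset J$ contributes to $\pi^{-1}(P')$ sets of equal measure, with total measure $\rho(P')/M$. This proves (c) and (d).

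{\bf Step 3.} We make the partitions nested. Let $l\le k$ be in $\J$. For $x\in P\in\cP_l$, put $\phi_{k,l}(x)=\pi^{k-l}(P)\in\cP_k$. By (a) and (c),
\begin{equation}\label{move}
d\big(x,\phi_{k,l}(x)\big)\le\Lambda\sum_{i<k}s_i\le s_k/8.
\end{equation}
By \eqref{move} and (b), $\phi_{k,l}(x)$ contains $e$ when $k$ is large. So any two members of $\cP_l$ have the same image under some iterate of $\pi$. Order each fibre of $\pi$ linearly, and compare two distinct members of $\cP_l$ through their last distinct iterates. This orders each $\cP_l$ linearly in such a way that $\pi$ is nondecreasing.

In the discrete case put $\phi_k=\phi_{k,0}$. In the Lie case, \eqref{move} shows that $\phi_{k,l}(x)$ takes finitely many values for fixed $x$ and $k$; let $\phi_k(x)$ be the least value taken for infinitely many $l$. In both cases $\phi_k$ is Borel and $\pi\circ\phi_k=\phi_{k+1}$. For $P\in\cP_k$ put $\widehat P=\phi_k^{-1}(P)$. The families $\cQ_k=\{\widehat P:P\in\cP_k\}$ are nested, locally finite partitions of $G$, whose members we call \emph{cubes}.

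By \eqref{move}, $P^{-s_k/4}\subset\widehat P\subset P^{+s_k/4}$. Therefore $P^{-s_k}\subset\widehat P^{-s_k/2}$ and $\widehat P^{+s_k/2}\subset P^{+s_k}$. By (a), every $Q\in\cQ_k$ satisfies
\begin{equation}\label{cube}
\diam Q\le2\Lambda s_k\le s_{k+1}/8,\qquad0<\rho(Q^{+s_k/2})\le\Lambda\rho(Q^{-s_k/2}).
\end{equation}

{\bf Step 4.} We estimate boundaries by an iteration of the type used in \cite{Ch}. Let $R$ be a finite union of cubes of $\cQ_k$. By \eqref{cube},
\begin{equation}\label{outer}
\rho(R^{+s_k/2})\le\Lambda\rho(R).
\end{equation}
For $l\in\J$ with $l<k$, let $\Sigma_l$ be the union of the cubes of $\cQ_l$ which meet $\partial_{s_{l+1}/4}R$. Then $\Sigma_{k-1}\subset R^{+s_k/2}$.

Let $l\le k-2$, let $Q\in\cQ_l$ contain a point $x\in\partial_{s_{l+1}/4}R$, and let $Q'$ be the cube of $\cQ_{l+1}$ containing $Q$. Clearly $Q'\subset\Sigma_{l+1}$. Also, $Q$ does not meet $(Q')^{-s_{l+1}/2}$. Otherwise \eqref{cube} would give $B(x,s_{l+1}/4)\subset Q'$, which is impossible because $Q'$ lies either in $R$ or in its complement. By \eqref{cube} we conclude that $\rho(\Sigma_l)\le(1-1/\Lambda)\rho(\Sigma_{l+1})$.

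Define $\eta>0$ by $M^{-\eta}=1-1/\Lambda$. Since $\partial_{s_l/4}R\subset\Sigma_{l-1}$, we obtain
$$\rho(\partial_{s_l/4}R)\le\Lambda M^{-\eta(k-l)}\rho(R)$$
for all integers $l\le k$. (In the discrete case the left side vanishes for $l\le0$.) As $M^\eta\le2$, this yields
\begin{equation}\label{small}
\rho(\partial_{\varepsilon s_k/4}R)\le2\Lambda\varepsilon^\eta\rho(R)\qquad\forall\,\varepsilon\in(0,1].
\end{equation}

We deduce that
\begin{equation}\label{exact}
\rho(\widehat P)=\rho(P)\qquad\forall\,P\in\cP_k.
\end{equation}
By (c), the set $W_l=\phi_{k,l}^{-1}(P)$ has measure $\rho(P)$. This settles the discrete case. In the Lie case, let $l<k$ and $x\in P'\in\cP_l$, and choose $y\in P'\cap\widehat{P'}$. Then $\phi_k(y)=\phi_{k,l}(x)$ and $d(x,y)<s_{l+1}/4$. If $x\in W_l\triangle\widehat P$, exactly one of $x$ and $y$ lies in $\widehat P$. Thus $W_l\triangle\widehat P\subset\partial_{s_{l+1}/4}\widehat P$. Letting $l\to-\infty$ and using \eqref{small}, we get \eqref{exact}.

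{\bf Step 5.} A cube may contain exponentially many cubes of the preceding generation, so we insert intermediate sets. Call $R$ a \emph{block} if, for some $k$, it is a nonempty union of cubes of $\cQ_k$ and $\diam R\le5\Lambda s_{k+1}$. Put $r_R=s_k/4$ and $\kappa_0=21\Lambda M$, and take $x_R\in Q^{-s_k/2}$ for one of these cubes $Q$. By \eqref{outer} and \eqref{small}, every block has the properties in (iii) and (iv).

By (a) and \eqref{exact}, the measure of each cube is a power of two. Suppose that a union of at least two cubes of $\cQ_k$, finite in number, has measure $2^j$. List their measures in decreasing order. Each term divides both $2^{j-1}$ and the sum of the preceding terms, so some partial sum equals $2^{j-1}$. Hence the union splits into two unions of cubes, each of measure $2^{j-1}$.

Starting from each cube of $\cQ_{k+1}$, repeat this halving until single cubes of $\cQ_k$ are reached. Let $\cD$ consist of all the cubes and all the sets so obtained, and let $\cD_j$ consist of those of measure $2^j$. All of them are blocks.

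The members of $\cD$ containing a given point form a chain, along which the measure doubles at each step. By (b), some cube of $\cQ_k$ contains $B(e,s_k/2)$. This and \eqref{cube} give (v), and show that the measures along the chain tend to $\rho(G)=\infty$. In the other direction they tend to $0$ in the Lie case, and end at $1$ in the discrete case. So each point lies in exactly one member of $\cD_j$ for every $j\in\J$, and (i) and (ii) follow.
\end{proof}

\begin{remark}
By (i), (ii) and (v), there is a bijection, preserving inclusion and measure, between $\cD$ and the dyadic intervals of $[0,\infty)$ of lengths $2^j$, $j\in\J$. This explains why the constants in Theorems \ref{FS} and \ref{interp} do not depend on the group.
\end{remark}

\section{Dyadic maximal functions}

Given a family $\cD$ with properties (i)--(v) of Theorem \ref{main} and a locally integrable function $f$, put
$$\cM_\cD f(x)=\sup_{x\in R\in\cD}|f|_R,\qquad f^\sharp_\cD(x)=\sup_{x\in R\in\cD}|f-f_R|_R,\qquad\Omega_\alpha=\{\cM_\cD f>\alpha\}.$$
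The usual stopping time argument takes the following form.

\begin{lemma}\label{stop}
If $f\in L^1$, then $\rho(\Omega_\alpha)\le\|f\|_{L^1}/\alpha$. The operator $\cM_\cD$ is bounded on $L^p$ for $p>1$, and $|f|\le\cM_\cD f$ almost everywhere. Whenever $\rho(\Omega_\alpha)<\infty$, the set $\Omega_\alpha$ is the disjoint union of the maximal sets $R\in\cD$ with $|f|_R>\alpha$, and these satisfy $|f|_R\le2\alpha$.
\end{lemma}

\begin{proof}
If $f\in L^1$ or $\rho(\Omega_\alpha)<\infty$, the dyadic sets with $|f|_R>\alpha$ have bounded measures, so each lies in a maximal one. The maximal ones are disjoint, which gives the weak type estimate. Comparison with the dyadic set of twice the measure containing $R$ gives $|f|_R\le2\alpha$. The $L^p$ bounds follow by interpolation. In the Lie case, (v) shows that the averages over $\cD_j$ converge pointwise as $j\to-\infty$ for continuous $f$. By the weak type estimate they converge to $f$ almost everywhere in general, so $|f|\le\cM_\cD f$. In the discrete case this holds because points are dyadic sets.
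\end{proof}

We call these maximal sets the \emph{stopping sets at height $\alpha$}. We can now show that the hypothesis of Theorem \ref{main} is necessary.

\begin{theorem}\label{char}
The following are equivalent:
\begin{itemize}
\item[(1)] $(G,d,\rho)$ satisfies {\rm(F)};
\item[(2)] $G$ carries a grid with properties {\rm(i)--(v)} of Theorem \ref{main}, for some $\kappa_0$ and $\eta$;
\item[(3)] $(G,d,\rho)$ has the Calder\'on--Zygmund property.
\end{itemize}
In the Lie case they hold if and only if $G$ is amenable.
\end{theorem}

\begin{proof}
Theorem \ref{main} shows that (1) implies (2). Given (2), let the $E_i$ be the stopping sets of $f$ at height $\alpha$, and put $r_i=r_{E_i}$ and $b_i=(f-f_{E_i})\chi_{E_i}$. Then Lemma \ref{stop} and property (iii) give (3).

Assume (3), with constant $C$. Fix $r>0$ and write $B_t=B(e,t)$. Decompose $f=\chi_{B_r}/\rho(B_r)$ at height $\alpha=2C/\rho(B_{2r})$. Then
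\begin{equation}\label{cz}
\sum_i\|b_i\|_{L^1}\le C,\qquad\sum_i\rho(E_i^{+r_i})\le\rho(B_{2r})/2.
\end{equation}
Let $\tau=24C^2$ and $m=\lceil16C\rceil$. For $0\le n<m$, the intervals $[s/\tau,s)$ with $s=r\tau^{-n}$ are pairwise disjoint. So are the intervals $[L/\tau,2L)$ with $L=2r(2\tau)^n$. We can therefore choose such $s$ and $L$ so that the $b_i$ with $r_i\in[s/\tau,s)\cup[L/\tau,2L)$ have total $L^1$ norm at most $1/8$. Put
$$E=B_r\cup\bigcup_{r_i\ge s}E_i,\qquad u=\big(1-2d(\cdot,E)/s\big)_+,\qquad v=\big(1-d(\cdot,e)/L\big)_+.$$

Each remaining $b_i$ satisfies $|\int b_iuv\,d\rho|\le3C\tau^{-1}\|b_i\|_{L^1}$. There are three cases.
\begin{itemize}
\item If $r_i<s/\tau$, use that $b_i$ has integral zero and that $uv$ is $(3/s)$-Lipschitz.
\item If $s\le r_i<L/\tau$, then $u=1$ on $E_i$, and $v$ is $(1/L)$-Lipschitz.
\item If $r_i\ge2L$, then $v=0$ on $E_i$. Otherwise $E_i^{+r_i}\supset B_L\supset B_{2r}$, contrary to \eqref{cz}.
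\end{itemize}
Hence $\sum_i|\int b_iuv\,d\rho|\le1/8+3C^2/\tau=1/4$. Since $\int fuv\,d\rho\ge1/2$, we get $|\int guv\,d\rho|\ge1/4$. So the set $F=\{uv>0\}=E^{+s/2}\cap B_L$ satisfies
$$\rho(F)\ge\frac1{4C\alpha}=\frac{\rho(B_{2r})}{8C^2}.$$
On the other hand, $F^{+s/2}\subset E^{+s}\subset B_{2r}\cup\bigcup_iE_i^{+r_i}$. By \eqref{cz}, $\rho(F^{+s/2})\le12C^2\rho(F)$. Since $s\ge r\tau^{-m}$ and $L\le2r(2\tau)^m$, the set $F$ is as required in (F) at the scale $r\tau^{-m}/2$, with $K$ depending only on $C$. As $r$ was arbitrary, (1) follows.

In the Lie case, amenability implies (1) by Proposition \ref{examples}. Conversely, take $F$ as in (F) and put $w=(1-d(\cdot,F)/r)_+$. For $y\in G$ we have $d(x,xy)=d(e,y)$, so the right invariance of $\rho$ gives
$$\|w(\cdot\,y)-w\|_{L^1}\le\frac{2\,d(e,y)}r\,\rho(F^{+r})\le\frac{2K\,d(e,y)}r\,\|w\|_{L^1}.$$
Letting $r\to\infty$, we obtain Reiter's condition for amenability.
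\end{proof}

\begin{remark}
(i) For Lie groups, the fact that amenability implies (3) is Hebisch's theorem \cite{He}. Combined with the implication from (3) to (1), it gives a second proof of the Lie case of Proposition \ref{examples}.

(ii) In the discrete case amenability is not sufficient. If (F) holds, then for large $r$ one of the sets $F^{+n}$, $1\le n\le r$, has relative boundary $O(1/r)$ and cardinality $e^{O(r)}$. So the F\o lner function is at most exponential. The F\o lner function of the metabelian group $(\Z/2\Z)\wr\Z^2$ grows like $\exp(n^2)$ \cite{Er}. This group therefore has neither a grid nor the Calder\'on--Zygmund property.
\end{remark}

From now on we assume (F), and $\cD$ is the grid constructed in Section 3. The argument of Fefferman and Stein \cite{FS} now applies, as it does in \cite{LVY}.

\begin{theorem}\label{FS}
Let $0<p_0\le p<\infty$, and let $f$ be locally integrable with $\cM_\cD f\in L^{p_0}$. Then
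$$\|f\|_{L^p}\le\|\cM_\cD f\|_{L^p}\le2^{1/p}4^{p+1}\|f^\sharp_\cD\|_{L^p}.$$
\end{theorem}

\begin{proof}
Put $c=4^{-p}$. Let $R$ be a stopping set at height $\alpha$ which contains a point where $f_\cD^\sharp\le c\alpha$. On $R\cap\Omega_{4\alpha}$ we have $\cM_\cD((f-f_R)\chi_R)>2\alpha$. By Lemma \ref{stop}, $\rho(R\cap\Omega_{4\alpha})\le c\rho(R)/2$. Hence
$$\rho(\Omega_{4\alpha})\le\tfrac c2\,\rho(\Omega_\alpha)+\rho(\{f^\sharp_\cD>c\alpha\}).$$
The integral $I(t)=\int_0^tp\alpha^{p-1}\rho(\Omega_\alpha)\,d\alpha$ is finite because $p_0\le p$. Integrating the last inequality gives $cI(t)\le cI(4t)\le\frac c2I(t)+c^{-p}\|f^\sharp_\cD\|_{L^p}^p$. Absorb the first term on the right and let $t\to\infty$.
\end{proof}

\section{Complex interpolation}

We first show that $G$ has one natural pair of endpoint spaces, which involves no choice of grid or of constant.

\begin{theorem}\label{indep}
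For $\kappa\ge\kappa_0$, the spaces $H^1_{\cR_\kappa}$ and $\BMO_{\cR_\kappa}$ do not depend on $\kappa$, up to equivalence of norms.
\end{theorem}

\begin{proof}
We use the cubes and blocks of Section 3. Let $[f]$ be the infimum of $\sum_i|\lambda_i|$ over all \emph{finite} representations $f=\sum_i\lambda_ia_i$ by atoms for the family of blocks. Blocks belong to $\cR_{\kappa_0}$, and $\|f\|_{\BMO_\cA}$ is comparable to the supremum of $|\int fa\,d\rho|$ over $\cA$-atoms. So it suffices to prove that $[a]\lesssim\kappa$ for every $\cR_\kappa$-atom $a$.

Write $u_R=\chi_R/\rho(R)$. If $R\cup R'$ is a block, then
\begin{equation}\label{two}
[u_R-u_{R'}]\le\frac{\rho(R\cup R')}{\min\{\rho(R),\rho(R')\}}.
\end{equation}
Let $Q\in\cQ_k$ and $Q\subset Q^*\in\cQ_{k+1}$. Let $W$ be the union of the cubes of $\cQ_k$ in $Q^*$ which have measure $\rho(Q)$. Averaging \eqref{two} over these cubes gives $[u_Q-u_W]\le2$. By (d), \eqref{exact} and \eqref{two}, $[u_W-u_{Q^*}]\le M$. Thus
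\begin{equation}\label{parent}
[u_Q-u_{Q^*}]\le M+2.
\end{equation}

Call $Q,Q'\in\cQ_k$ \emph{adjacent} if $d(Q,Q')<s_k/4$ in the Lie case, or $d(Q,Q')\le1$ in the discrete case. We claim that then $[u_Q-u_{Q'}]\lesssim1$. If the measures are equal, this follows from \eqref{two}. Otherwise we are in the Lie case, and we may suppose that $\rho(Q')<\rho(Q)$. Choose $Q''\in\cQ_{k-1}$ inside $Q$ with $d(Q'',Q')<s_k/4$. By \eqref{cube}, $Q''\subset(Q')^{+s_k/2}$, so $\rho(Q'')\le\Lambda\rho(Q')$. By (d), the cubes of $\cQ_{k-1}$ in $Q$ of measure $\rho(Q'')$ have total measure at least $\rho(Q')/M$. Hence some union $W'$ of them satisfies
$$\rho(Q')/M\le\rho(W')\le(\Lambda+1)\rho(Q').$$
The set $W'\cup Q'$ is a union of cubes of $\cQ_{k-1}$ of diameter at most $5\Lambda s_k$, so it is a block. Now \eqref{two} bounds $[u_{W'}-u_{Q'}]$, and averaging \eqref{parent} bounds $[u_{W'}-u_Q]$. This proves the claim.

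Let $a$ be an atom associated with $R\in\cR_\kappa$. Let $k\in\J$ be the largest index with $2\Lambda s_k<r_R$, taking $k=0$ in the discrete case if there is none. The cubes of $\cQ_k$ which meet $R$ lie in $R^{+r_R}$, and $\diam R\le4\kappa\Lambda Ms_k$. Since $d$ is a length distance or a word distance, any two of these cubes are joined by a chain of $\lesssim\kappa$ adjacent cubes. Fix one of them, $Q_0$. Summing over all of them, we have
$$a=\sum_Q(a-a_Q)\chi_Q+\sum_Q\Big(\int_Qa\,d\rho\Big)(u_Q-u_{Q_0}).$$
The first sum contributes at most $2\rho(R^{+r_R})/\rho(R)\le2\kappa$ to $[a]$. The second contributes $\lesssim\kappa\|a\|_{L^1}\le\kappa$, by the claim.
\end{proof}

We denote these spaces by $H^1$ and $\BMO$. They are invariant under left translations, and we have continuous inclusions $H^1_\cD\subset H^1\subset L^1$ and $\BMO\subset\BMO_\cD$. By Theorem \ref{main}(v), $\BMO_\cD$ embeds continuously in $L^1_{\rm loc}$ modulo constants. So does $L^q$ for $1\le q<\infty$, since $\rho(G)=\infty$. The complex interpolation spaces $(\cdot,\cdot)_{[\theta]}$ below are therefore well defined; see \cite{BL}.

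\begin{theorem}\label{interp}
Let $1<q<\infty$ and $0<\theta<1$.
\begin{itemize}
\item[(i)] If $\frac1p=\frac{1-\theta}q$, then $(L^q,\BMO)_{[\theta]}=(L^q,\BMO_\cD)_{[\theta]}=L^p$.
\item[(ii)] If $\frac1p=1-\theta+\frac\theta q$, then $(H^1,L^q)_{[\theta]}=(H^1_\cD,L^q)_{[\theta]}=L^p$.
\end{itemize}
The constants in the equivalences of norms depend only on $q$ and $\theta$.
\end{theorem}

\begin{proof}
With the grid in hand, the arguments are classical; compare \cite{FS,JJ}.

(i) Since $L^\infty$ maps boundedly into $\BMO\subset\BMO_\cD$, it suffices to show that $X=(L^q,\BMO_\cD)_{[\theta]}$ embeds in $L^p$. Take finitely many sets $R_i\in\cD$, disjoint Borel sets $E_i\subset R_i$ and Borel functions $\omega_i$ with $|\omega_i|\le1$. Put
$$Uf=\sum_i\big((f-f_{R_i})\omega_i\big)_{R_i}\,\chi_{E_i}.$$
The operator $U$ is linear, and $|Uf|\le f^\sharp_\cD\le2\cM_\cD f$. So it is bounded on $L^q$ and from $\BMO_\cD$ to $L^\infty$, and hence from $X$ to $L^p$, uniformly in all the choices. As $\cD$ is countable, taking the supremum over these choices gives $\|f^\sharp_\cD\|_{L^p}\lesssim\|f\|_X$. For $f\in L^q\cap\BMO_\cD$, Theorem \ref{FS} with $p_0=q$ then yields $\|f\|_{L^p}\lesssim\|f\|_X$. Such functions are dense in $X$ by \cite[Theorem 4.2.2]{BL}.

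(ii) Since $H^1_\cD\subset H^1\subset L^1$, it suffices to show that $L^p$ embeds in $(H^1_\cD,L^q)_{[\theta]}$. Let $f$ be a finite linear combination of characteristic functions of dyadic sets, with integral zero. Such functions are dense in $L^p$, by Theorem \ref{main}(v) and because $\|\chi_R/\rho(R)\|_{L^p}\to0$ as $\rho(R)\to\infty$. We may assume that $\|f\|_{L^p}=1$.

For $m\in\Z$, let $g_m$ equal $f_R$ on each stopping set $R$ at height $2^m$, and $f$ elsewhere. Then $|g_m|\le2^{m+1}$, and $g_m=f$ for large $m$. Also $g_m=0$ for large $-m$, since the support of $f$ then lies in one stopping set. So $f$ is the finite sum of the functions $b_m=g_{m+1}-g_m$. We have $|b_m|\le6\cdot2^m\chi_{\Omega_{2^m}}$, and $b_m$ has integral zero on each stopping set at height $2^m$. Hence $\|b_m\|_{H^1_\cD}\le6\cdot2^m\rho(\Omega_{2^m})$. Put
$$\gamma(z)=p\Big(1-z+\frac zq\Big),\qquad\Phi(z)=e^{(z-\theta)^2}\sum_m2^{m(\gamma(z)-1)}b_m.$$
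Then $\Phi(\theta)=f$, and for all $t\in\R$,
$$\|\Phi(it)\|_{H^1_\cD}\lesssim\sum_m2^{mp}\rho(\Omega_{2^m})\lesssim\|\cM_\cD f\|_{L^p}^p\lesssim1,$$
$$|\Phi(1+it)|\lesssim\sum_{m:\,2^m<\cM_\cD f}2^{mp/q}\lesssim(\cM_\cD f)^{p/q}.$$
The second estimate gives $\|\Phi(1+it)\|_{L^q}\lesssim1$. Thus $f$ has norm $\lesssim1$ in $(H^1_\cD,L^q)_{[\theta]}$, as required.
\end{proof}

\end{document}
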